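# The sharp two-order prophet inequality, and how many orders a gambler needs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler who may inspect independent values either forward or backward can guarantee a fraction $\gamma=9/(9+2\sqrt6)=0.6475\ldots$ of their expected maximum, and this constant is optimal. The best previous guarantee was $0.622$. For every fixed ratio strictly between $\gamma$ and the free-order ratio, $\Theta(\log n)$ predetermined orders are necessary and sufficient. For single-threshold rules, the number of orders needed to reach exactly $1-1/e$ is polynomial in $n$, and at most $n$.

## 1. Introduction

An *instance* consists of independent, nonnegative, integrable random variables $X_1,\dots,X_n$ with $\mathrm{OPT}=\mathbb E\max_iX_i>0$. Let $V_\pi$ be the largest expected reward of a stopping rule that sees the variables in the order $\pi$. Arsenis, Drosis and Kleinberg [ADK] defined the *prophet ratio* of a nonempty set of orders $\Pi\subseteq S_n$:
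$$\mathsf{PR}(\Pi)=\inf_{\text{instances}}\ \max_{\pi\in\Pi}\frac{V_\pi}{\mathrm{OPT}}.$$
The *threshold prophet ratio* $\mathsf{TPR}(\Pi)$ is defined likewise, using only rules with a single threshold and random tie-breaking.

### Previous results

* **One order.** The ratio is $1/2$ [KS].
* **Forward and reverse orders.** The threshold ratio is $(\sqrt5-1)/2=0.618\ldots$ [ADK]. For general rules, Ma, MacRury and Stein [MMS] proved the guarantee $1/(1+e^{-1/2})=0.622\ldots$, even when a fair coin picks the direction. Their constant is optimal for contention resolution schemes. To my knowledge it is the best previous two-order guarantee.
* **All orders.** The ratios $\mathsf{PR}(S_n)$ decrease to the free-order constant $\Gamma$. The i.i.d. case gives $\Gamma\le0.7454\ldots$ [HK82, K]. Bubna and Chiplunkar [BC] proved $\Gamma\ge0.7258$, and a recent computer-assisted proof of Peng and Tang [PT] gives $\Gamma>0.745$.
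* **Few orders, one threshold.** Every fixed ratio strictly between $0.618\ldots$ and $1-1/e$ requires $\Theta(\log n)$ orders. For exactly $1-1/e$, the known bounds are $\Omega(\log n)$ and $O(n^2)$ [ADK].

[ADK] asked for a similar classification for general stopping rules and wrote that it "seems out of reach".

### New results

Put
$$c=(2/3)^{3/2},\qquad \gamma=\frac1{1+c}=\frac9{9+2\sqrt6}=0.64752\ldots,$$
$$H(x,y)=4+2y-2y^2-x^2y(2-y),\qquad \beta=\min_{0\le x\le y\le1}\frac{4-x-y}{H(x,y)}.$$

**Theorem 1.** Let $F$ and $B$ be the optimal stopping values in the forward and reverse orders. Every instance satisfies
$$\max(F,B)\ge\gamma\,\mathrm{OPT}\qquad\text{and}\qquad \frac{F+B}2\ge\beta\,\mathrm{OPT}.$$
Both constants are optimal for every $n\ge5$. In particular, $\mathsf{PR}(\{\text{forward},\text{reverse}\})=\gamma$. The fair-coin constant satisfies $0.6470<\frac{11}{17}\le\beta\le\frac{213}{329}<\gamma$.

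Since $\beta>1-1/e$, for large $n$ two orders with general rules guarantee more than all $n!$ orders with a single threshold.

**Theorem 2.** There is an absolute constant $c_0>0$ such that, for $0<\varepsilon\le1$, every $\Pi\subseteq S_n$ with $|\Pi|\le c_0\varepsilon^2\log n$ has $\mathsf{PR}(\Pi)\le\gamma+\varepsilon$.

**Theorem 3.** For every $\varepsilon>0$ and $n\ge2$, some $\Pi\subseteq S_n$ with $|\Pi|=O_\varepsilon(\log n)$ has $\mathsf{PR}(\Pi)\ge\Gamma-\varepsilon$.

These theorems answer the question of [ADK] for every target ratio $\alpha\ne\Gamma$. For fixed $\alpha$ and large $n$:

| Target ratio | Fewest orders with $\mathsf{PR}(\Pi)\ge\alpha$ |
|---|---|
| $\alpha\le1/2$ | $1$ |
| $1/2<\alpha\le\gamma$ | $2$ |
| $\gamma<\alpha<\Gamma$ | $\Theta(\log n)$ |
| $\alpha>\Gamma$ | impossible |

We also improve both bounds in the case that [ADK] left open for threshold rules.

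**Theorem 4.** The $n$ cyclic shifts of $(1,\dots,n)$ have threshold prophet ratio at least $1-1/e$. Every $\Pi\subseteq S_n$ with $\mathsf{TPR}(\Pi)\ge1-1/e$ has $|\Pi|=\Omega((n/\log n)^{1/3})$.

## 2. Preliminaries

Write $\Phi_X(v)=\mathbb E\max(X,v)$ for $v\ge0$. By backward induction,
$$V_\pi=\Phi_{X_{\pi(1)}}\circ\cdots\circ\Phi_{X_{\pi(n)}}(0).$$
It is optimal to accept a value exactly when it exceeds the value of continuing. The map $\Phi_X$ is nondecreasing and 1-Lipschitz, and $v\le\Phi_X(v)\le v+\mathbb EX$. We use three standard facts.

**(a)** Decreasing the variables does not increase $V_\pi$. Deleting $X_i$ decreases $V_\pi$ by at most $\mathbb EX_i$.

**(b)** Suppose $X$ has the law of $\max(X',X'')$, with $X',X''$ independent. Jensen's inequality gives $\Phi_{X'}\circ\Phi_{X''}\le\Phi_X$. So replacing $X$ by the adjacent pair $X',X''$ preserves $\mathrm{OPT}$ and increases neither $F$ nor $B$. Such splitting is also used in [H].

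**(c)** A *long shot of mean $a$* equals $a/\delta$ with probability $\delta$, and $0$ otherwise. Suppose an instance consists of bounded variables $Y_j$ and long shots of total mean $a$. Then $\mathrm{OPT}\to a+\mathbb E\max_jY_j$ as $\delta\to0$.

## 3. Two orders: proof of Theorem 1

We cut the sequence where the forward and backward continuation values meet, and bound the distribution of the maximum on each side. Define
$$f_n=0,\quad f_{i-1}=\Phi_{X_i}(f_i),\qquad b_0=0,\quad b_i=\Phi_{X_i}(b_{i-1}).$$
The sequence $f_i$ decreases from $F$ to $0$, and $b_i$ increases from $0$ to $B$.

### 3.1 Reduction to balanced instances

Call an instance *balanced* if every $X_i$ has an atom at $0$ and $f_k=b_k$ for some $k$. It suffices to prove the two inequalities for balanced instances of every length.

To see this, first replace each $X_i$ independently by $0$ with probability $\eta>0$. This does not increase $F$ or $B$, and it retains at least a $1-\eta$ fraction of $\mathrm{OPT}$. We let $\eta\to0$ at the end.

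Next choose $k$ with $b_{k-1}\le f_{k-1}$ and $b_k\ge f_k$. Let $G$ be the distribution function of $X_k$. Split $X_k$ into $X',X''$ with distribution functions $G^s,G^{1-s}$ on $[0,\infty)$. Since $G(0)>0$, dominated convergence shows that
$$\Phi_{X'}(b_{k-1})-\Phi_{X''}(f_k)$$
is continuous in $s\in[0,1]$. It is nonpositive at $s=0$ and nonnegative at $s=1$. At a zero, the split instance is balanced, and (b) completes the reduction.

From now on the instance is balanced, $\theta=f_k=b_k$, and, by symmetry, $F\le B$.

### 3.2 The main estimate

**Lemma 5.** There are nondecreasing functions $G_L,G_R:[\theta,B]\to(0,1]$, with $G_L=1$ on $[F,B]$, such that
$$\int_\theta^F\frac{dt}{G_L(t)}\le\frac F2,\qquad \int_\theta^B\frac{dt}{G_R(t)}\le\frac B2,\tag{1}$$
$$\mathrm{OPT}\le F+B-\theta+\int_\theta^B\bigl(1-G_L(t)G_R(t)\bigr)\,dt.\tag{2}$$

*Proof.* For $i\le k$ we have $b_{i-1}\le\theta\le f_i$. Let $Y_i$ be $X_i$ clipped to the interval $[b_{i-1},f_i]$, and put $a_i=\mathbb E(X_i-f_i)^+=f_{i-1}-f_i$. Then
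$$\max(X_i,b_{i-1})=Y_i+(X_i-f_i)^+,\qquad\text{so}\qquad b_i=\mathbb EY_i+a_i.$$

Let the independent variables $Z_i$ equal $b_{i-1}$ with probability $q_i$ and $f_i$ otherwise, with $q_i$ chosen so that $\mathbb EZ_i=\mathbb EY_i$. This is the balayage used by Hill and Kertz [HK81]. If $b_{i-1}=f_i$, take $q_i=1$. The atom at $0$ ensures $q_i>0$.

Put $d_i=f_i-b_i$ and $Q_i=q_1\cdots q_i$, with $Q_0=1$. Then
$$d_i=q_i(f_i-b_{i-1})-a_i=q_i(d_{i-1}-a_i)-a_i.$$
Dividing by $Q_i$ and using $Q_i\le Q_{i-1}$ gives
$$\frac{d_i}{Q_i}\le\frac{d_{i-1}}{Q_{i-1}}-\frac{2a_i}{Q_{i-1}}.$$
Since $d_0=F$ and $d_k=0$, summing yields $\sum_{i\le k}a_i/Q_{i-1}\le F/2$.

Let $G_L(t)=\Pr(Z_i\le t\text{ for all }i\le k)$. It equals $1$ for $t\ge F$. For $i\le k$, it equals $Q_{i-1}$ on $[f_i,f_{i-1})$, an interval of length $a_i$. These intervals partition $[\theta,F)$, which proves the first inequality in (1).

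For $i>k$, use the mirror-image construction, clipping $X_i$ to $[f_i,b_{i-1}]$. This defines the remaining $Y_i,Z_i$ and the function $G_R$, and proves the second inequality in (1).

Finally, $\max_iX_i\le\max_iY_i+\sum_i(X_i-Y_i)^+$, and the sum has expectation $(F-\theta)+(B-\theta)$. The maximum is convex in each coordinate, so replacing the $Y_i$ by the $Z_i$ one at a time gives
$$\mathbb E\max_iY_i\le\mathbb E\max_iZ_i\le\theta+\int_\theta^B(1-G_LG_R)\,dt.$$
This proves (2). ∎

### 3.3 Reduction to two parameters

Let $x=2(F-\theta)/F$ and $y=2(B-\theta)/B$. By (1) and $F\le B$, we have $0\le x\le y\le1$. Cauchy–Schwarz and (1) give
$$\int_\theta^BG_L\ge x(F-\theta)+(B-F),\qquad \int_\theta^BG_R\ge y(B-\theta).$$
Both functions are nondecreasing, so Chebyshev's integral inequality gives
$$\int_\theta^BG_LG_R\ge y\,[x(F-\theta)+(B-F)].$$
Substituting into (2),
$$\mathrm{OPT}\le B+(F-\theta)(2-xy)+(B-F)(1-y).\tag{3}$$

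Since $\theta=F(1-x/2)=B(1-y/2)>0$, we may rescale the instance so that
$$\theta=(2-x)(2-y),\qquad F=2(2-y),\qquad B=2(2-x).\tag{4}$$
The right side of (3) becomes
$$2(2-x)+x(2-y)(2-xy)+2(y-x)(1-y)=H(x,y).\tag{5}$$
As $(F+B)/2=4-x-y$, this proves $(F+B)/2\ge\beta\,\mathrm{OPT}$.

For the other inequality, note that $\max_{u\ge0}u(2-u^2)=2c$, attained at $u=\sqrt{2/3}$. Hence $xy(2-xy)\le2c\sqrt{xy}\le c(x+y)$. Also $y(1-y)\le1/4<c$. For $y>0$, (5) therefore gives
$$H(x,y)\le2(2-x)+\frac cy\bigl[(2-y)(x+y)+2(y-x)\bigr]=2(2-x)+c(4-x-y).\tag{6}$$
The resulting bound also holds at $x=y=0$. Thus $\mathrm{OPT}\le B+c(F+B)/2\le(1+c)B$, as required. Equality holds in (6) at $x=y=\sqrt{2/3}$.

### 3.4 Optimality

Fix $0\le x\le y\le1$ and define numbers $\theta,F,B$ by (4). Consider the following instance, padded with zeros if $n>5$:

* $X_1$ equals $0$ with probability $x$, and $F$ otherwise.
* $X_2$ is a long shot of mean $F-\theta=Fx/2$.
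* $X_3=\theta$.
* $X_4$ is a long shot of mean $B-\theta=By/2$.
* $X_5$ equals $0$ with probability $y$, and $B$ otherwise.

In the forward order, the successive values in the backward induction are at most
$$B(1-y),\quad B(1-y/2)=\theta,\quad\theta,\quad F,\quad F.$$
Symmetrically, the reverse order has value at most $B$. By (c), $\mathrm{OPT}$ tends to
$$(F-\theta)+(B-\theta)+\theta+(F-\theta)(1-xy)+(B-F)(1-y)=H(x,y).$$
So $\beta$ is optimal. Taking $x=y=\sqrt{2/3}$ shows that $\gamma$ is optimal.

### 3.5 The numerical bounds on $\beta$

The point $(x,y)=(4/5,5/6)$ gives $\beta\le213/329$. For the lower bound, put $\rho=17/11$. We must show that $D:=H(x,y)-\rho(4-x-y)\le0$. The terms of $D$ that involve $x$ are $\rho x-y(2-y)x^2$.

If $y\le2/3$, these terms increase on $0\le x\le y$. At $x=y$ we have $D\le0$ by (6), since $1+c<\rho$.

Otherwise put $z=1-y\le1/3$. The same terms are at most $\frac{\rho^2}{4(1-z^2)}\le\frac{\rho^2}4(1+\frac98z^2)$. Hence
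$$D\le-\frac{19}{484}+\frac5{11}z-\Bigl(2-\frac{9\rho^2}{32}\Bigr)z^2\le-\frac1{19}\Bigl(5z-\frac{19}{22}\Bigr)^2\le0,$$
because $2-9\rho^2/32>25/19$. This completes the proof of Theorem 1. ∎

## 4. Few orders do not help: proof of Theorem 2

We embed an approximate copy of the five-variable instance in all the orders at once. [ADK] found one index that is an approximate median of some distribution in every order. We need many such indices for one common distribution, and the next lemma supplies them.

**Lemma 6.** Let $S$ be a nonempty finite set and $M,R$ positive integers. Let $K_1,\dots,K_M:S\times S\to[-1,1]$ satisfy $K_k(i,j)=-K_k(j,i)$. There are a probability distribution $r$ on $S$ and a set $S'\subseteq S$ such that $|S'|\ge|S|/(2\cdot3^{32MR^2})$ and
$$\sum_ir(i)K_k(i,j)\le\frac6R\qquad\text{for all }j\in S',\ k\le M.$$

*Proof.* For $1\le\ell\le M$, put $N_\ell=4^\ell R^2$ and $A_\ell=5\cdot2^\ell R$. Let $T=N_M$ and $h_\ell=T/N_\ell$.

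Draw a hidden element $J$ uniformly from $S$. Over $T$ rounds we announce certain symbols, which are functions of $J$. Let $r_t$ be the conditional law of $J$ given the announcements made before round $t$, and put
$$z_{k,t}=\sum_ir_t(i)K_k(i,J)\in[-1,1].$$
By antisymmetry,
$$\mathbb E[z_{k,t}\mid\text{announcements before round }t]=\sum_{i,j}r_t(i)r_t(j)K_k(i,j)=0.\tag{7}$$

*The announcements.* Each index $k$ passes through its own sequence of stages, starting with stage 1 in round 1. Stage $\ell$ is divided into epochs of $h_\ell$ rounds. Let $U_s$ be $1/h_\ell$ times the sum of $z_{k,t}$ over the first $s$ epochs of the current stage, with $U_0=0$. At the end of epoch $s$, announce
$$\lfloor U_s\rfloor-\lfloor U_{s-1}\rfloor\in\{-1,0,1\}.$$
If $\lfloor U_s\rfloor=A_\ell$, the stage *overflows*, and stage $\ell+1$ starts in the next round. An index whose stage $M$ overflows makes no more announcements.

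Simultaneous announcements are made in order of $k$. Everything stops after round $T$. No epoch is cut short, since $h_{\ell+1}$ divides $h_\ell$ and $h_1$ divides $T$.

The symbols announced so far determine the round and index of the next announcement, or that there is none. So the complete transcripts form a prefix-free set of ternary strings.

*Overflows are unlikely.* Condition on the announcements made before an epoch $s$ of index $k$ begins. They determine that this epoch takes place, and they determine $\lfloor U_{s-1}\rfloor$. The increment $\Delta=U_s-U_{s-1}$ satisfies $|\Delta|\le1$ and has conditional mean zero by (7). Under this conditioning,
$$\mathbb E[U_s^2-U_{s-1}^2]=\mathbb E\bigl[2(U_{s-1}-\lfloor U_{s-1}\rfloor)\Delta+\Delta^2\bigr]\le3.$$
Stage $\ell$ has at most $N_\ell$ epochs. Given that it starts, its final value of $U$ therefore has second moment at most $3N_\ell$. So it overflows with conditional probability at most $3N_\ell/A_\ell^2<1/8$.

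*Choosing a transcript.* The expected total number of announcements is at most
$$M\sum_{\ell}8^{1-\ell}N_\ell\le8MR^2.$$
The probability that some index overflows stage $M$ is at most $M8^{-M}\le1/4$. Hence, with probability at least $1/2$, the transcript has length at most $32MR^2$ and no index overflows stage $M$.

By prefix-freeness, there are at most $3^{32MR^2}$ such transcripts. One of them is therefore produced by a set $S'$ of values of $J$ of the required size.

The distributions $r_1,\dots,r_T$ are the same for all $J\in S'$. Let $r$ be their average. For $J=j\in S'$,
$$\sum_ir(i)K_k(i,j)=\frac1T\sum_tz_{k,t}\le\sum_\ell\frac{A_\ell+1}{N_\ell}\le\sum_\ell\frac6{2^\ell R}\le\frac6R.\qquad∎$$

**Corollary 7.** Fix $m$ linear orders of $S$ and positive integers $R,s$. Put $W=2R\cdot3^{64mR^2}$ and $\eta=7/R$. If $|S|\ge sW$, there are a set $S_0\subseteq S$ of size $s$ and nonnegative weights on $S\setminus S_0$ such that:

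* the total weight is at least $1-\eta$;
* in each order, each $j\in S_0$ has weight at most $1/2$ before it and at most $1/2$ after it.

*Proof.* Apply Lemma 6 to the $2m$ functions $\pm\operatorname{sgn}(\text{position of }i-\text{position of }j)$. Then $|S'|\ge Rs$. In each order, each $j\in S'$ has $r$-mass at most $(1+6/R)/2$ on either side.

Let $S_0$ consist of the $s$ lightest elements of $S'$, so that $r(S_0)\le1/R$. Restrict $r$ to $S\setminus S_0$ and divide it by $1+6/R$. The total weight is at least $(R-1)/(R+6)\ge1-\eta$. ∎

**Proof of Theorem 2.** Let $m=|\Pi|$ and $R=\lceil14/\varepsilon\rceil$, so that $\eta\le\varepsilon/2$. If $c_0$ is small enough, the hypothesis gives $n\ge W^2$.

Apply Corollary 7 to $[n]$ with $s=W$, obtaining a set $S_0$ and weights $r$. Apply it again to $S_0$ with $s=1$, obtaining an element $j^*$ and weights $p$ on $S_0\setminus\{j^*\}$. With $q=\sqrt{2/3}$, define an instance as follows:

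* For $i\notin S_0$, $X_i$ equals $0$ with probability $q^{2r(i)}$, and $1$ otherwise.
* For $i\in S_0\setminus\{j^*\}$, $X_i$ is a long shot of mean $q\,p(i)$.
* $X_{j^*}=1-q/2$.

We have $q-q^3/2=c$, $\ q^{-2\eta}\le1+\eta/2$ and $q+q^3/4<1$. So by (c),
$$\lim_{\delta\to0}\mathrm{OPT}\ge q(1-\eta)+1-\frac q2\,q^{2(1-\eta)}\ge1+c-\eta.$$

Now fix $\pi\in\Pi$. Let $r_-$, $r_0$ and $r_+$ be the $r$-weights before the first element of $S_0$, between its first and last elements, and after its last element. Then
$$r_-+r_0\le\tfrac12,\qquad r_0+r_+\le\tfrac12,\qquad r_-+r_0+r_+\ge1-\eta,$$
so $r_0\le\eta$. Delete the variables counted by $r_0$. Since $\mathbb EX_i\le r(i)$ for these variables, this lowers $V_\pi$ by at most $\eta$.

Read the remaining variables from the end of the order. They form five groups, and backward induction gives these bounds.

| Group | Value after including it is at most |
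|---|---|
| $\{0,1\}$-variables of $r$-weight at most $1/2$ | $1-q$ |
| long shots of total mean at most $q/2$ | $1-q/2$ |
| $X_{j^*}$ | $1-q/2$ |
| long shots of total mean at most $q/2$ | $1$ |
| $\{0,1\}$-variables | $1$ |

Thus $V_\pi\le1+\eta$ for every $\pi\in\Pi$, and
$$\mathsf{PR}(\Pi)\le\frac{1+\eta}{1+c-\eta}\le\gamma+2\eta\le\gamma+\varepsilon.\qquad∎$$

## 5. Logarithmically many orders suffice: proof of Theorem 3

We simulate an optimal policy for an auxiliary instance of bounded length. The division into big and small variables is in the spirit of [LPPSS]. The use of limited independence together with convexity follows [ADK].

It suffices to obtain $\Gamma-6\varepsilon$ for $0<\varepsilon<1/3$. Put
$$L=\ln(1/\varepsilon),\qquad \eta=\varepsilon/L\le\varepsilon,\qquad k_0=\lceil L/\varepsilon\rceil,\qquad N=\lceil k_0/\varepsilon\rceil.$$

**The orders.** Choose a multiset $\mathcal H$ of maps $[n]\to[N]$ with the following property. For any $d\le k_0+2$ distinct indices and any prescribed values, the fraction of maps taking those values is within a factor $e^{\pm\eta/4}$ of $N^{-d}$.

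By the Chernoff bound and a union bound,
$$O\bigl(\eta^{-2}N^{k_0+2}k_0\log(nN)\bigr)=O_\varepsilon(\log n)$$
independent uniform maps have this property with positive probability. For uniform $h\in\mathcal H$, conditioned on its values at up to $k_0+1$ indices, any other index takes any given value with probability between $(1-\eta)/N$ and $(1+\eta)/N$.

For each $h\in\mathcal H$, put into $\Pi$ the order that sorts the indices by $h(i)$, breaking ties by index.

**Truncation.** Given an instance, let $X^*=\max_iX_i$ and choose $\tau$ with $\Pr(X^*<\tau)\le\varepsilon\le\Pr(X^*\le\tau)$. Replace every value below $\tau$ by $0$. Replace values equal to $\tau$ by $0$ independently, with a probability chosen so that all $n$ values are replaced with probability exactly $\varepsilon$.

On that event $X^*\le\tau$. Outside it, $X^*\ge\tau$ and the maximum is unchanged. So we lose at most an $\varepsilon$ fraction of $\mathrm{OPT}$. By (a), we may work with the truncated instance.

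Put $w_i(x)=-\ln\Pr(X_i\le x)$ for $x\ge0$. Then $\sum_iw_i(0)\le L$. Call $i$ *big* if $w_i(0)>\varepsilon$, and *small* otherwise. There are $k\le k_0$ big indices. Set $T=N-k$, so that $T\ge(1-\varepsilon)N$ and $L/T\le\varepsilon$. Put $w(x)=\sum_{i\text{ small}}w_i(x)\le L$.

**The auxiliary instance.** Take the big variables together with $T$ independent copies of a variable $Z$ with distribution function $e^{-w(x)/T}$. The maximum has the same law as in the truncated instance. So some order of these $N$ variables has value at least $\Gamma\cdot\mathrm{OPT}$.

The optimal rule for this order accepts at position $t$ when the value exceeds a constant $\tau_t\ge0$. Let $I\subseteq[N]$ be the positions of the copies of $Z$. The rule reaches position $t$ with probability $C_tD_t$. Here $C_t$ is the probability that no big variable before position $t$ exceeds its threshold, and
$$D_t=\exp\Bigl(-\frac1T\sum_{s\in I,\ s<t}w(\tau_s)\Bigr).$$

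**The simulation.** Choose $h$ uniformly among the maps in $\mathcal H$ that send every big index to its auxiliary position, and use the corresponding order. Reject every small $i$ with $h(i)\notin I$. Among the other indices, accept the first with $X_i>\tau_{h(i)}$.

Condition on $h(i)=t$, where either $i$ is big, or $i$ is small and $t\in I$. Every other small index lands in any given position with probability at most $(1+\eta)/T$. By Jensen's inequality, the probability of reaching $i$ is at least
$$C_t\,\mathbb E\exp\Bigl(-\sum_{\substack{j\ne i\\ j\text{ small}}}\ \sum_{s\in I,\ s\le t}\mathbf 1[h(j)=s]\,w_j(\tau_s)\Bigr)\ge C_t\exp\Bigl(-\frac{1+\eta}T\sum_{s\in I,\ s\le t}w(\tau_s)\Bigr).$$
This is at least $C_tD_te^{-\eta L-L/T}\ge e^{-2\varepsilon}C_tD_t$. The event of reaching $i$ is independent of $X_i$. So each big variable contributes at least $e^{-2\varepsilon}$ times its auxiliary contribution.

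Now fix $t\in I$. Each small index lands at $t$ with probability at least $(1-\eta)/N\ge(1-\varepsilon)^2/T$. For all $x\ge0$,
$$\frac1T\sum_{i\text{ small}}\Pr(X_i>x)\ge(1-\varepsilon)\frac{w(x)}T\ge(1-\varepsilon)\Pr(Z>x).$$
Also, $\mathbb E[X\mathbf 1_{X>\tau}]=\int_0^\infty\Pr(X>\max(x,\tau))\,dx$ for any nonnegative $X$. Hence the small variables at position $t$ contribute at least $e^{-2\varepsilon}(1-\varepsilon)^3$ times the auxiliary contribution of that position.

Including the truncation loss, the simulation achieves ratio at least $e^{-2\varepsilon}(1-\varepsilon)^4\Gamma\ge\Gamma-6\varepsilon$. Some order in $\Pi$ does at least as well as this average. ∎

## 6. Single thresholds: proof of Theorem 4

Given weights $w_1,\dots,w_n$, let $W_\pi(i)$ denote the total weight preceding $i$ in the order $\pi$.

### 6.1 Cyclic shifts suffice

Choose a threshold $\theta$, with random tie-breaking, so that no variable passes it with probability exactly $1/e$. Let $w_i=-\ln\Pr(X_i\text{ does not pass})$, so that $\sum_iw_i=1$. As in [ADK], the expected reward in order $\pi$ is
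$$(1-1/e)\,\theta+\sum_ie^{-W_\pi(i)}\,\mathbb E(X_i-\theta)^+,$$
while $\mathrm{OPT}\le\theta+\sum_i\mathbb E(X_i-\theta)^+$.

Place consecutive arcs of lengths $w_1,\dots,w_n$ around a circle of circumference $1$. Pick a uniform point on the circle, and start the cyclic order at the index following the arc that contains it.

Then $W_\pi(i)$ is at most the forward distance from the point to the start of arc $i$. This distance is uniform on $[0,1]$, so $\mathbb Ee^{-W_\pi(i)}\ge1-1/e$ for every $i$. Some cyclic shift therefore earns at least $(1-1/e)\,\mathrm{OPT}$.

### 6.2 Polynomially many orders are necessary

We perturb the tight i.i.d. example for threshold rules (see [ADK, Proposition 5.1]) in a direction that hurts every order in $\Pi$. Let $m=|\Pi|$. We may assume $n\ge8m$. Below, $c_1,c_2,\dots$ are positive absolute constants, and integrals are over $[0,1]$.

For $\xi\in\mathbb R^n$, let $\Xi_\pi$ be the continuous function with $\Xi_\pi(0)=0$ and slope $\xi_{\pi(k)}$ on $[\frac{k-1}n,\frac kn]$. Let $E$ be the space of vectors $\xi$ satisfying
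$$\sum_i\xi_i=0,\qquad \int e^{-t}\,\Xi_\pi(t)\,dt=\int te^{-t}\,\Xi_\pi(t)\,dt=0\quad\text{for all }\pi\in\Pi.$$
Its codimension is at most $3m$.

**Step 1: the perturbation.** We find $\xi\in E$ with
$$\|\xi\|_\infty=1,\qquad \int\Xi_\pi^2\ge\frac{c_1}{m^3\log n}\quad\text{for all }\pi\in\Pi.\tag{8}$$

Cut an order $\pi$ into $8m$ consecutive blocks, each with at least $n/(16m)$ indices. Identify the vectors of $E$ that are constant on these blocks with their lists of block values. They form a subspace of $\mathbb R^{8m}$ of dimension $d\ge5m$. Let $\zeta^\pi$ be a standard Gaussian vector in this subspace, chosen independently for each $\pi$.

An affine function of slope $\sigma$ on an interval of length $\ell$ has squared integral at least $\sigma^2\ell^3/12$. So the vector $\zeta^\pi$ has $\int\Xi_\pi^2\ge\chi_d^2/(12(16m)^3)$, where $\chi_d^2$ is chi-squared with $d$ degrees of freedom. Moreover,
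$$\Pr(\chi_d^2\le m)\le e^{3m/2}\,\mathbb Ee^{-3\chi_d^2/2}=e^{3m/2}2^{-d}\le7^{-m}.$$

Anderson's inequality [A] states that translating a centered Gaussian vector cannot increase its probability of lying in a symmetric convex set. So for the sum $\zeta=\sum_\pi\zeta^\pi$ as well, each event $\int\Xi_\pi^2\le m/(12(16m)^3)$ has probability at most $7^{-m}$. With probability at least $6/7$, none of these events occurs.

Every coordinate of $\zeta$ is a centered Gaussian of variance at most $m$. Hence $\|\zeta\|_\infty=O(\sqrt{m\log n})$ with probability at least $1/2$. Normalizing an outcome with both properties gives (8).

**Step 2: the instance.** Multiply $\xi$ by a small absolute constant $\kappa\le1/2$, chosen below. Put
$$a=\frac1{e-2},\qquad w_i=\frac{1+\xi_i}n,\qquad s_i=\frac{1+2\xi_i}n.$$
Let $Y_i$ satisfy $\Pr(Y_i\le1+\delta u)=u^{w_i}$ for $u\in[0,1]$. Let $X_i$ be the maximum of $Y_i$ and an independent long shot of mean $as_i$. Then $\mathrm{OPT}\to1+a$ as $\delta\to0$.

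Fix $\pi\in\Pi$, write $\Xi=\Xi_\pi$, and fix a threshold $\theta$. There is $\lambda\in[0,\infty]$ with $\Pr(Y_i\le\theta)=e^{-\lambda w_i}$ for all $i$. The cases $\lambda=0,\infty$ are read as limits below.

Collecting one of the values $Y_i$ requires $\max_jY_j\ge\theta$. Reaching $i$ requires $Y_j\le\theta$ for all earlier $j$. So the expected reward is at most
$$\delta+1-e^{-\lambda}+a\sum_is_ie^{-\lambda W_\pi(i)}.$$

The map $t\mapsto t+\Xi(t)$ increases from $0$ to $1$ and interpolates the partial sums of the weights. Since $s_i\le2/n$, telescoping gives
$$\sum_is_ie^{-\lambda W_\pi(i)}\le\frac2n+\int(1+2\Xi')e^{-\lambda(t+\Xi)}=\frac2n+2\int e^{-\lambda t}-\int e^{-\lambda(t+\Xi)}.$$
By Taylor's theorem,
$$e^{-\lambda(t+\Xi)}\ge e^{-\lambda t}-\lambda e^{-\lambda t}\,\Xi+\tfrac12\lambda^2e^{-\lambda}\,\Xi^2.$$
The reward is therefore at most
$$\psi(\lambda)+a\,g(\lambda)-\frac a2\lambda^2e^{-\lambda}\int\Xi^2+\frac{2a}n+\delta,\tag{9}$$
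where
$$\psi(\lambda)=(1-e^{-\lambda})\Bigl(1+\frac a\lambda\Bigr),\qquad g(\lambda)=\lambda\int e^{-\lambda t}\,\Xi=\int e^{-\lambda t}\,\Xi'.$$

**Step 3: optimizing the threshold.** Put $u(\lambda)=\min\{(\lambda-1)^2,1\}$. We have
$$\psi'(\lambda)=e^{-\lambda}\Bigl(1-a\,\frac{e^\lambda-1-\lambda}{\lambda^2}\Bigr).$$
The fraction has positive derivative and equals $1/a$ at $\lambda=1$. So $\psi$ increases up to $1$, decreases afterwards, and has $\psi''(1)<0$. It follows that $\psi(\lambda)\le\psi(1)-c_2u(\lambda)$ for all $\lambda\ge0$.

The definition of $E$ gives $g(1)=g'(1)=0$. The second formula for $g$ gives $|g|,|g''|\le\kappa$. Hence $|g|\le\kappa u$. Choose $\kappa\le c_2/(2a)$.

We have $\int\Xi^2\le1$, and $u(\lambda)+\lambda^2e^{-\lambda}$ is bounded away from zero. So (9) is at most
$$\psi(1)-c_3\int\Xi^2+\frac{2a}n+\delta.$$
Now $\psi(1)=(1-1/e)(1+a)$. Using (8) and letting $\delta\to0$, we obtain
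$$\mathsf{TPR}(\Pi)\le1-\frac1e-\frac{c_4}{m^3\log n}+\frac2n.$$
Thus $\mathsf{TPR}(\Pi)\ge1-1/e$ forces $m=\Omega((n/\log n)^{1/3})$. ∎

## 7. What remains open

Theorems 1–3 do not determine the number of orders needed at the single ratio $\alpha=\Gamma$. Theorem 4 leaves the exponent for threshold rules between $1/3$ and $1$.

## References

* **[A]** T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. AMS* 6, 1955.
* **[ADK]** M. Arsenis, O. Drosis, R. Kleinberg. Constrained-order prophet inequalities. *SODA* 2021. arXiv:2010.09705.
* **[BC]** A. Bubna, A. Chiplunkar. Prophet inequality: order selection beats random order. *EC* 2023. arXiv:2211.04145.
* **[H]** E. Harb. New prophet inequalities via Poissonization and sharding. *SODA* 2025.
* **[HK81]** T. P. Hill, R. P. Kertz. Additive comparisons of stop rule and supremum expectations of uniformly bounded independent random variables. *Proc. AMS* 83, 1981.
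* **[HK82]** T. P. Hill, R. P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d. random variables. *Ann. Probab.* 10, 1982.
* **[K]** R. P. Kertz. Stop rule and supremum expectations of i.i.d. random variables: a complete comparison by conjugate duality. *J. Multivariate Anal.* 19, 1986.
* **[KS]** U. Krengel, L. Sucheston. Semiamarts and finite values, *Bull. AMS* 83, 1977; and On semiamarts, amarts, and processes with finite value, in *Probability on Banach Spaces*, 1978.
* **[LPPSS]** A. Liu, R. Paes Leme, M. Pál, J. Schneider, B. Sivan. Variable decomposition for prophet inequalities and optimal ordering. *EC* 2021.
* **[MMS]** W. Ma, C. MacRury, C. Stein. Forward-backward contention resolution schemes for fair rationing. arXiv:2502.09521, 2025.
* **[PT]** B. Peng, Z. G. Tang. Order-selection prophet inequality (almost) goes i.i.d. arXiv:2610.34892, 2026.
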